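\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Negatively curved surfaces and\\ folded hyperk\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hitchin attached to a negatively curved Finsler surface a flat connection with holonomy in $\Ham(S^1\times\R)$, and proposed that folded hyperk\"ahler metrics identify a component of the moduli space of such connections with a space of CR functions. We first extend the construction to all Finsler surfaces with Anosov geodesic flow, and show that these include every convex fold, however far from the standard model. We then prove a collar lemma for convex folds, with an absolute constant. It follows that the proposed identification fails: on each closed surface of genus $>1$ there is an open set of negatively curved Riemannian metrics whose connections come from no convex fold, for any complex structure. We show that it also fails in every neighbourhood of the hyperbolic metric.
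\end{abstract}

\centerline{MSC classification: 53C22 53C26 53C60}

\section{Introduction}
Once a complex structure is chosen on a closed surface $\Sigma$ of genus $>1$, Teichm\"uller space becomes the vector space of holomorphic quadratic differentials. Adding differentials of degree up to $n$ gives a component of the space of flat $SL(n,\R)$-connections \cite{Hit1}. In \cite{Hit3} Hitchin put forward a version of this for $n=\infty$. The group is now $\Ham(S^1\times\R)$, and his main theorem produces a flat connection for it from any Riemannian or Finsler metric of negative curvature. The holonomy is the action of $\pi_1(\Sigma)$ on the geodesics of the universal covering.

The role of a Higgs bundle is played by a hyperk\"ahler metric on a disc bundle in $T^*\Sigma$, with a fold singularity along the boundary \cite{Hit2}. Biquard \cite{B1} showed that, near the standard model, these are parametrized by CR functions on the unit circle bundle, that is, by differentials of all degrees $\ge2$. Each fold is the unit circle bundle of a Finsler metric, and so has a flat connection. The proposal of \cite{Hit3} is that one obtains in this way a whole component of the moduli space. A test case is singled out there: the only Riemannian metrics in Biquard's family are hyperbolic, but the connection of any other Riemannian metric might still be equivalent to that of some Finsler member of the family.

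To discuss this away from the standard model we need a connection for folds whose curvature is not known to be negative. The first part of the paper provides one. Theorem \ref{conn} extends Hitchin's construction to every Finsler metric whose geodesic flow is Anosov. We then show that this condition holds for every fold which bounds convex fibres, and so defines a Finsler metric at all.

In the second part we answer the question in the negative. Theorem \ref{collar} is a collar lemma: on a convex fold, normalized to have the hyperbolic area, two curves which intersect essentially cannot both be shorter than an absolute constant. Riemannian metrics of negative curvature obey no such restriction, and so an open set of them is missed by all convex folds over all complex structures (Theorem \ref{missed}). Nor does the proposal survive locally. By Theorem \ref{local}, no small nonzero conformal deformation of the hyperbolic metric has the same connection as a small member of Biquard's family. These results apply equally to the second connection considered in \cite{Hit3}, given by a hypersymplectic extension of the fold, whenever that exists.

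The nearest precedent is the collar lemma of Lee and Zhang \cite{LZ} for finite $n$. Its proof rests on the limit curve of a linear representation, and we have nothing of that kind here. Instead we regard a K\"ahler form of the folded metric as a family of measures on the cotangent spaces. Their logarithmic energy defines a conformal metric on $\Sigma$, and a maximum principle bounds its curvature. The local result adapts the method of Guillarmou, Knieper and Lefeuvre \cite{GL},\cite{GKL} for the marked length spectrum. The questions which remain open are listed at the end.

\section{Symplectic connections}
\subsection{Finsler surfaces}
Throughout, $\Sigma$ is closed and oriented with Euler characteristic $\chi<0$. A Finsler metric $F$, not necessarily reversible, is the support function of a disc bundle $D\subset T^*\Sigma$ whose fibres are bounded by curves of positive curvature around the origin. We put $U=\partial D$, and write $\pi$ for all projections to $\Sigma$.

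As in \cite[\S4.1]{Hit3}, $U$ has a canonical frame $X,Y,Z$ with dual basis $\omega,\theta,\eta$. Here $X$ generates the geodesic flow, $Z$ is vertical, $\omega$ is the restriction of the canonical one-form, and
$$[Z,X]=Y,\qquad [X,Y]=KZ,\qquad d\omega=\eta\wedge\theta,$$
where $K$ is the curvature.

Given a function $r$ on $U$, set
$$Y_r=Y+rZ,\qquad \eta_r=\eta-r\theta,\qquad K_r=K+Xr+r^2.$$
Then $X,Y_r,Z$ is dual to $\omega,\theta,\eta_r$, we still have $d\omega=\eta_r\wedge\theta$, and
\begin{equation}\label{brackets}
[X,Y_r]=-rY_r+K_rZ,\qquad [X,Z]=-Y_r+rZ.
\end{equation}
It follows that, for some function $C_r$,
\begin{equation}\label{lie}
{\mathcal L}_{Y_r}\omega=-\eta_r,\qquad {\mathcal L}_{Y_r}\eta_r=K_r\omega+C_r\eta_r,\qquad \eta_r\wedge d\eta_r=K_r\,\omega\wedge d\omega.
\end{equation}

\subsection{The connection}
A flat symplectic connection is a bundle $M\to\Sigma$ with fibre $S^1\times\R$, together with a closed decomposable 2-form $\alpha$ which is nondegenerate on the fibres. The annihilator of $\alpha$ is the horizontal distribution, and the connection is Hamiltonian if $\alpha$ is exact. Two connections are equivalent if a bundle isomorphism takes one form to the other.

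The case $r=0$ of the following is Hitchin's theorem \cite[Theorem 2, Proposition 3 and \S4.3]{Hit3}, and we follow his proof where we can. The first assertion is a form of Mitsumatsu's description of Anosov flows by pairs of contact structures \cite{Mit}.

\begin{thm}\label{conn}
There is a smooth function $r$ with $K_r<0$ if and only if the geodesic flow is Anosov. For such an $r$, let $\psi_t$ be the flow of $Y_r$ and put $\Psi(u,t)=\psi_t(u)$. Then
\begin{enumerate}
\item $\alpha=d(\Psi^*\omega)$ is a flat symplectic connection on $M=U\times\R$, and each fibre is symplectomorphic to $T^*S^1$;
\item over the universal covering $\tilde\Sigma$ this connection is the product of $\tilde\Sigma$ with its space of oriented geodesics. In particular, up to equivalence it does not depend on $r$.
\end{enumerate}
\end{thm}
\begin{prf}
By (\ref{brackets}), a vector $yY_r+zZ$ transported by the geodesic flow satisfies $\dot y=ry+z$ and $\dot z=-K_ry-rz$. Hence $yz$ has derivative $z^2-K_ry^2$. If $K_r<0$ this is positive definite, and the flow is Anosov by the quadratic form criterion \cite{Woj}.

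Conversely, the stable and unstable lines of an Anosov geodesic flow are nowhere vertical \cite{PP}. They are therefore spanned by $Y_{r_\pm}$, with $r_\pm$ continuous and differentiable along $X$, and their invariance says that $K_{r_\pm}=0$. The mean $r$ of $r_+$ and $r_-$ has $K_r=-(r_+-r_-)^2/4<0$. Mollifying in flow boxes approximates $r$ and $Xr$ uniformly, and gives a smooth function with the same property.

Now suppose that $K_r<0$, and let a bar denote pull-back by $\psi_t$. The form $\alpha=\Psi^*d\omega$ is decomposable. By (\ref{lie}) we have $\Psi^*\omega=\bar\omega=f_1\omega+f_2\eta_r$ and $\bar\eta_r=-\bar\omega'$, where $f_1,f_2$ solve
$$f''-\bar C_rf'+\bar K_rf=0$$
with initial values $(f,f')=(1,0)$ and $(0,-1)$ respectively. The ratio $p=f'/f$ satisfies $p'=-\bar K_r+\bar C_rp-p^2$. By compactness of $U$, the right-hand side is bounded below by a positive constant for small $p\ge0$, and is negative for large $p$. So $p$ is positive for $t>0$, is bounded away from zero for $t\ge1$, and in the case of $f_1$ is bounded above. The same holds with $t$ reversed.

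Thus $f_2'\ne0$ and $f_2$ is a diffeomorphism of $\R$. On a fibre $\alpha=df_2\wedge\eta$, which proves the first statement. We also obtain, for a constant $c$,
\begin{equation}\label{f1}
f_1\ge1,\qquad |f_1'|\le cf_1,\qquad \Big|\int_0^tf_1\Big|\le cf_1(t).
\end{equation}

Over $\tilde\Sigma$, the horizontal leaves are the inverse images under $\Psi$ of the orbits $\gamma(s)$ of $X$. Such a leaf consists of the points $(\psi_t\gamma(s),-t)$. For the second statement we must show that $G(s,t)=\pi\psi_t\gamma(s)$ is a diffeomorphism from $\R^2$ to $\tilde\Sigma$. We have
$$DG(\dot s,\dot t)=f_1\dot s\,\pi_*X+(\dot t+b\dot s)\,\pi_*Y,\qquad b=\bar\theta(X).$$
The form ${\mathcal L}_{Y_r}\theta$ annihilates $Y_r$, so it is a bounded combination of $\omega$ and $\eta_r$. Hence $b'=O(f_1+|f_1'|)$, and since $b(0)=0$, (\ref{f1}) gives $b=O(f_1)$. The inverse of $DG$ is therefore bounded, with respect to the Euclidean metric on $\R^2$ and any metric lifted from $\Sigma$. So $G$ is a covering map, and hence a diffeomorphism.
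\end{prf}

\subsection{Lengths and area}
We say that a Finsler metric $F$ {\it represents} a flat symplectic connection $(M,\alpha)$ if there is a map $j:U\to M$ over $\Sigma$ which is a homotopy equivalence on each fibre and satisfies $j^*\alpha=d\omega$. This notion is invariant under equivalence.

Clearly $F$ represents the connection of Theorem \ref{conn}. The form defined by the hypersymplectic extension of a fold also restricts to $d\omega$ on $U$ \cite[\S6.2]{Hit3}. So if it extends to a connection on $U\times\R$, then $F$ represents that one too.

Write $\ell_F(\gamma)$ for the least length of a curve in the nontrivial free homotopy class $\gamma$, and set
$$\bar\ell_F(\gamma)=\ell_F(\gamma)+\ell_F(\gamma^{-1}),\qquad \Area(F)=\frac1{2\pi}\int_U\omega\wedge d\omega.$$
The latter is the Holmes--Thompson area, which is the usual one for a Riemannian metric.

\begin{prp}\label{inv}
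Suppose that $F$ represents the connection of a negatively curved Riemannian metric $g$. Then $\Area(F)=\Area(g)$, and there is a closed one-form $\beta$ on $\Sigma$ such that $\ell_F(\gamma)=\ell_g(\gamma)+\int_\gamma\beta$ for all $\gamma$. In particular $\bar\ell_F=\bar\ell_g$.
\end{prp}
\begin{prf}
The map $k=\Psi\circ j:U_F\to U_g$ is homotopic to a fibre homotopy equivalence, and $k^*d\omega_g=d\omega_F$. Since $H^1(U_F,\R)=H^1(\Sigma,\R)$, we can write $\omega_F=k^*\omega_g+\pi^*\beta+df$ with $\beta$ closed. Stokes's theorem and $|\deg k|=1$ give the equality of areas.

Since $d\omega_F$ has rank two, $k$ takes its kernel into the kernel of $d\omega_g$, and so maps orbits into orbits. The shortest $F$-geodesic in the class $\gamma$ therefore goes to a loop in the $g$-geodesic for $\gamma$, or in its reverse. This gives $\ell_F(\gamma)=\pm\ell_g(\gamma)+\int_\gamma\beta$. Add the same equation for $\gamma^{-1}$. The sum is positive, so both signs are $+$.
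\end{prf}

\section{Folded metrics}
\subsection{Convex folds}
Give $\Sigma$ a complex structure. In a local coordinate $z$ we write covectors as $w\,dz$, so that $\omega_2+i\omega_3=dw\wedge dz$ is the holomorphic symplectic form and
$$F(v)=\max_{w\in D_z}\re(wv).$$
Let $d$ be a defining function for $U$, positive inside $D$. Let $\hat D$ denote $D$ with the smooth structure in which $\sqrt d$ is a defining function.

We call $F$ a {\it convex fold} if the complex tangent planes of $U$ form a contact structure, and the interior of $D$ carries a K\"ahler form $\omega_1$ such that
\begin{itemize}
\item $\omega_1^2=\omega_2^2$;
\item $\omega_1$ extends continuously to $\hat D$, and restricts to zero as a form on $U$.
\end{itemize}
These conditions hold for the folded hyperk\"ahler metrics of \cite{Hit2},\cite{B1} whenever $D$ defines a Finsler metric. We do not assume that $D$ is close to any model. For convenience $U$ is taken to be smooth, though only finitely many derivatives are used.

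By Stokes's theorem the integral of $\omega_1$ over a fibre is constant, and we write it as $2\pi a$.

\begin{ex}
In the standard model, $D$ is the unit disc bundle of the hyperbolic metric, and $\omega_1=\pm d(x\eta)$ where $1-x^2$ is the square of the hyperbolic norm. Here $a=1$.
\end{ex}

\begin{prp}\label{anosov}
The geodesic flow of a convex fold is Anosov, so Theorem \ref{conn} applies to it.
\end{prp}
\begin{prf}
A complex tangent plane of $U$ is Lagrangian for $\omega_2$, so it contains $X$. It does not contain $Z$, since the fibres of $T^*\Sigma$ are transverse to $U$. These planes are therefore the kernel of $\eta_r$ for a unique $r$.

The form $\omega\wedge d\omega$ gives the boundary orientation. So, by the last formula in (\ref{lie}), $K_r$ has the sign of the Levi form of $D$, and by the contact condition it never vanishes. Take the largest disc bundle for the hyperbolic metric which is contained in $D$. Its Levi form is negative, since for it $r=0$ and $K<0$. At a point where it touches $U$, the Levi form of $D$ is no greater. Hence $K_r<0$ everywhere.
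\end{prf}

\subsection{Integration over the fibres}
Put $\sigma=\omega_1/2\pi a$, extended by zero outside $D$. It restricts to a probability measure $\mu_z$ on each fibre, whose support is $D_z$. We write $dd^c=i\partial\bar\partial/\pi$, which on $\Sigma$ is $\Delta/2\pi$ times the coordinate area form $dA_z$. The hyperk\"ahler equation becomes
\begin{equation}\label{MA}
\sigma^2=\frac{1}{2\pi^2a^2}\,dA_w\wedge dA_z\quad\mbox{on } D.
\end{equation}
Over a coordinate disc $B$, define
$$\phi(z,w)=\int\log|w-s|\,d\mu_z(s).$$
This is the canonical potential of a horizontal current, as used in complex dynamics \cite{Duj}. Below, $\pi_*$ denotes integration over the fibres.

\begin{prp}\label{fibre}
\begin{enumerate}
\item The function $\phi$ is $C^1$, is smooth in the interior of $D$, and satisfies $dd^c\phi=\sigma$.
\item The moments $\int w^kd\mu_z$ are holomorphic differentials on $\Sigma$.
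\item Let $f$ be a real function on $D|_B$ which is $C^1$ and smooth in the interior, with $dd^cf\wedge\sigma$ continuous on $\hat D$. Then, as distributions,
$$dd^c\!\int f\,d\mu=\pi_*(dd^cf\wedge\sigma),\qquad
dd^c\log\!\int e^fd\mu\ \ge\ \frac{\pi_*(e^fdd^cf\wedge\sigma)}{\int e^fd\mu}.$$
\end{enumerate}
\end{prp}
\begin{prf}
The restriction of $\sigma$ to the hypersurface $d=\epsilon$ tends uniformly to zero with $\epsilon$. So Stokes's theorem has no boundary term for the product of $\sigma$ with a bounded one-form. In particular $\sigma$ is a closed positive $(1,1)$-current, and $\sigma=dd^c\phi_0$ on $B\times\C$ for some $\phi_0$.

The coefficients of $\sigma$ are $O(d^{-1/2})$. The Euclidean Laplacian of $\phi_0$ therefore has mass $O(\rho^{7/2})$ in a ball of radius $\rho$ in $\R^4$, which makes $\phi_0$ of class $C^1$. It is smooth wherever $\sigma$ is. For large $|w|$ it is pluriharmonic, and so has the form $\log|w|+\re\sum_{k\in\mathbf Z}b_k(z)w^k$ with $b_k$ holomorphic. Subtract the terms with $k\ge0$, which are pluriharmonic on all of $B\times\C$. Then on each fibre $\phi_0-\phi$ is harmonic and tends to zero at infinity, so it vanishes. This proves the first statement.

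Stokes's theorem also gives $d\int f\,d\mu=\pi_*(df\wedge\sigma)$ for any $C^1$ function $f$. Since $\sigma$ has type $(1,1)$, the same holds for $\partial$ and $\bar\partial$ separately. Taking $f=w^k$ gives the second statement.

For a test function $\tau$ on $B$, the form $(f\,dd^c\tau-\tau\,dd^cf)\wedge\sigma$ is the exterior derivative of $(f\,d^c\tau-\tau\,d^cf)\wedge\sigma$. This gives the first formula of the third statement. Apply it to $e^f$. Then $N=\int e^fd\mu$ is $C^1$ with continuous Laplacian, and
$$i\partial\bar\partial N=\pi_*\big(e^f(i\partial\bar\partial f+i\partial f\wedge\bar\partial f)\wedge\sigma\big).$$
With $\xi=\partial f-\partial N/N$, the positivity of $\pi_*(e^fi\xi\wedge\bar\xi\wedge\sigma)$ shows that the second term contributes at least $i\partial N\wedge\bar\partial N/N$. This is the required inequality.
\end{prf}

The barycentre $\int w\,d\mu$ is a holomorphic one-form, and lies in the interior of $D$. Translating it to the origin gives another convex fold. This changes $F$ by a closed one-form, so $\bar\ell_F$ and $\Area(F)$ are unaffected. {\it From here until the end of Section \ref{collarsec} we assume that the barycentre is zero.}

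\subsection{A conformal metric}
Consider the logarithmic energy and the radius of a fibre,
$$E(z)=\int\phi\,d\mu_z=\iint\log|w-s|\,d\mu_z(w)\,d\mu_z(s),\qquad R(z)=\max_{D_z}|w|.$$
Both $e^E|dz|$ and $R|dz|$ are independent of the coordinate, and $e^E\le2R$. Write $|D_z|$ for the Euclidean area of the fibre. Proposition \ref{fibre} and (\ref{MA}) give
\begin{equation}\label{lapE}
\Delta E=\frac{|D_z|}{\pi a^2}.
\end{equation}
So $h=e^{2E}|dz|^2$ is a smooth metric of negative curvature. Since $\Area(F)=\frac1\pi\int|D_z|\,dA_z$, the Gauss--Bonnet theorem gives
\begin{equation}\label{area}
\Area(F)=2\pi|\chi|a^2.
\end{equation}

In principle most of $\mu_z$ could be concentrated in a minute part of $D_z$, and then $h$ would say nothing about $F$. The next result rules this out.

\begin{thm}\label{pinch}
For every convex fold, $R\le Ae^E$ with $A=2\cdot12^4$. Consequently the curvature of $h$ lies in $[-A^2/a^2,0)$.
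\end{thm}
\begin{prf}
We use three differential inequalities. The first is (\ref{lapE}). The second is that $\log R$ is subharmonic. Indeed, by Proposition \ref{fibre}, the function $k^{-1}\log\int(|w|^2+\epsilon)^{k/2}d\mu$ is subharmonic, and we let $k\to\infty$ and then $\epsilon\to0$.

The third concerns $Q=\int e^{-\phi/2}d\mu$. Proposition \ref{fibre}, with (\ref{MA}) and (\ref{lapE}), gives
$$\Delta\log Q\ge-\frac{\Delta E}{2Q}\cdot\frac1{|D_z|}\int_{D_z}e^{-\phi/2}dA_w.$$
We estimate this mean value using convexity. Project $D_z$ orthogonally onto a diameter, of length $l\ge R$. Normalized area projects to a concave density on an interval of length $l$, and such a density is at most $2/l$. Hence, for any $s$, the mean of $|w-s|^{-1/2}$ over $D_z$ is at most
$$\frac2l\int_{-l/2}^{l/2}|x|^{-1/2}dx=4\sqrt2\,l^{-1/2}\le6R^{-1/2}.$$
Jensen's inequality gives $e^{-\phi/2}\le\int|w-s|^{-1/2}d\mu(s)$, so the same bound holds for the mean of $e^{-\phi/2}$. With $T=QR^{1/2}$ we conclude that $\Delta\log Q\ge-3\Delta E/T$.

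Now
$$\Lambda=\log Q+\tfrac14\log R+\tfrac14E=\log T+\tfrac14(E-\log R)$$
is independent of the coordinate, and so is a continuous function on $\Sigma$. The three inequalities give
$$\Delta\Lambda\ge\Big(\frac14-\frac3T\Big)\Delta E.$$
Thus $\Lambda$ is strictly subharmonic where $T>12$, and at its maximum we must have $T\le12$. Since $e^E\le2R$, it follows that $\Lambda\le\log12+\frac14\log2$ everywhere.

On the other hand $\log Q\ge-E/2$ by Jensen's inequality, so $\Lambda\ge\frac14(\log R-E)$. This proves $R\le Ae^E$. The curvature of $h$ is $-e^{-2E}|D_z|/\pi a^2$, and $|D_z|\le\pi R^2$.
\end{prf}

\section{Short curves}
\subsection{The quadratic differential}
Rescaling $w$ and $\omega_1$ together, we may assume that $a=1$. The fibres $D_z$ can be very thin, so $F$ need not dominate a multiple of $h$. In that case the short direction is controlled by the holomorphic quadratic differential
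$$q=\int w^2d\mu.$$
Let $\nu=|q|e^{-2E}$ be its norm with respect to $h$. By Theorem \ref{pinch}, $\nu\le A^2$.

\begin{prp}\label{lower}
\begin{enumerate}
\item Wherever $\nu\le1/4$ we have $|v|_h\le16AF(v)$.
\item Everywhere we have $|\re(\sqrt q\,v)|\le16AF(v)$.
\item The function $\nu$ is $L$-Lipschitz with respect to $h$, for an absolute constant $L$.
\end{enumerate}
\end{prp}
\begin{prf}
Put $m=\int|w|^2d\mu$. By Jensen's inequality, $e^{2E}\le\iint|w-s|^2d\mu\,d\mu=2m$. The function $\xi=\re(wv)$ on $D_z$ has mean zero and maximum $F(v)$, so $\int|\xi|\,d\mu\le2F(v)$. Therefore
$$\tfrac12(m-|q|)|v|^2\le\int\xi^2d\mu\le2R|v|F(v).$$
If $\nu\le1/4$ then $m-|q|\ge e^{2E}/4$, and the first statement follows from $R\le Ae^E$.

At a point where $q\ne0$, choose the coordinate so that $q=1$. Then $\int\re w\im w\,d\mu=0$ and $\int(\re w)^2d\mu=(m+1)/2\ge\sqrt m$. Hence
$$\sqrt m\,|\re v|\le\Big|\int\xi\re w\,d\mu\Big|\le2RF(v).$$
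Since $R\le A\sqrt{2m}$, this gives the second statement.

For the third, take a unit $h$-ball in $\tilde\Sigma$, and let $\rho$ be the distance from its centre. Solve $\Delta_hf=-K_h$ on the ball with zero boundary values, where $K_h$ is the curvature. Negative curvature gives $\Delta_h\rho^2\ge4$, so $-A^2/4\le f\le0$ by the maximum principle. The metric $e^{-2f}h$ is flat and at least $h$, so its exponential map at the centre is defined on the unit disc. In this holomorphic coordinate $h=e^{2f}|dz|^2$, with $0\le\Delta f\le A^2$ and $|q|\le A^2$. The interior gradient estimates for $f$ and $q$ now bound the Lipschitz constant of $\nu=|q|e^{-2f}$ at the origin in terms of $A$ alone.
\end{prf}

\subsection{The collar lemma}\label{collarsec}
\begin{thm}\label{collar}
There is an absolute constant $\epsilon>0$ with the following property. Let $F$ be a convex fold over any compact Riemann surface with $\chi<0$, and let $\gamma_1,\gamma_2$ have nonzero geometric intersection number. Then
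$$\max\{\bar\ell_F(\gamma_1),\bar\ell_F(\gamma_2)\}\ \ge\ \epsilon\,\sqrt{\frac{\Area(F)}{2\pi|\chi|}}.$$
\end{thm}
\begin{prf}
We keep the normalizations above, so that the right-hand side is $\epsilon$ by (\ref{area}). Suppose the inequality fails. Then the two classes contain curves $c_1,c_2$ of $F$-length less than $\epsilon$. These have lifts to $\tilde\Sigma$ whose endpoints at infinity are linked, and which therefore meet at a point $\tilde x$, lying over $x\in\Sigma$. Regard $\gamma_1,\gamma_2$ as the covering transformations which translate these lifts. They do not commute. We shall show that for small $\epsilon$ they must.

By Proposition \ref{lower}, $\min(\nu,1/4)$ varies by at most $16AL\epsilon$ along each curve. We take this to be less than $1/16$.

Suppose first that $\nu(x)\le1/8$. Then $\nu\le1/4$ on both curves, so they are loops at $x$ of $h$-length at most $16A\epsilon$. The Margulis lemma \cite{BGS} says that, in curvature between $-1$ and $0$, the loops at a point which are shorter than a constant depending only on the dimension generate a virtually nilpotent group. By Theorem \ref{pinch} it applies once $16A^2\epsilon$ is below that constant. A virtually nilpotent subgroup of $\pi_1(\Sigma)$ is cyclic, so $\gamma_1$ and $\gamma_2$ commute.

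Suppose instead that $\nu(x)>1/8$. Then $\nu\ge1/16$ on both curves. The length element of the flat metric $|q|$ is at least $\sqrt\nu\,|d\nu|/L$. So the flat distance from the curves to the zeros of $q$ is at least
$$\delta=\frac1L\int_0^{1/16}\sqrt\nu\,d\nu=\frac1{96L}.$$
Take $16A\epsilon<\delta/10$. Let $\zeta=\int\sqrt q$ be a flat coordinate vanishing at $\tilde x$, and let $\iota$ be its local inverse, with values in $\tilde\Sigma$. Continuing $\zeta$ along the lift of $c_j$ from $\tilde x$ to $\gamma_j\tilde x$ gives a path in $\C$ from $0$ to a point $\tau_j$. By Proposition \ref{lower} this path lies in the strip $|\re\zeta|<\delta/10$.

Let $J\ni0$ be the interval of values taken by $\im\zeta$ on the two paths. At each point of either path, the continuation of $\iota$ is defined on a disc of radius $\delta$. It is therefore defined on the disc of radius $9\delta/10$ about the projection of that point to the imaginary axis. Continuation along the segment $iJ$ depends only on the endpoint. Hence $\iota$ extends to a holomorphic map on the convex set
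$$N=\{\zeta:\ \mathrm{dist}(\zeta,iJ)<9\delta/10\},$$
with $\iota(\tau_j)=\gamma_j\tilde x$.

Since $\gamma_j$ preserves $q$, we have $\gamma_j\iota(\zeta)=\iota(\tau_j\pm\zeta)$ near $0$. With the minus sign, this identity would continue to $\zeta=\tau_j/2$ and give $\gamma_j$ a fixed point. So the sign is plus. The map $\iota_j(\zeta)=\gamma_j\iota(\zeta-\tau_j)$, defined on $N+\tau_j$, then agrees with $\iota$ on the convex set $N\cap(N+\tau_j)$.

The intervals $J$, $J+\im\tau_1$ and $J+\im\tau_2$ meet in pairs, because $J$ contains $0$, $\im\tau_1$ and $\im\tau_2$. They therefore have a common point $y$, and $iy$ lies in all of $N$, $N+\tau_1$ and $N+\tau_2$. So $\iota_1=\iota_2$ near $iy$, and hence on the convex set $(N+\tau_1)\cap(N+\tau_2)$. Evaluating at $\tau_1+\tau_2$ gives $\gamma_1\gamma_2\tilde x=\gamma_2\gamma_1\tilde x$, so again the two elements commute.
\end{prf}

\subsection{Riemannian surfaces}
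To violate the collar lemma we shrink a subsurface. Constructions of this kind are used in \cite{EK} to produce negatively curved metrics of large entropy.

\begin{thm}\label{missed}
On every closed oriented surface $\Sigma$ with $\chi<0$ there is a nonempty open set of negatively curved Riemannian metrics whose flat symplectic connections are not represented by any convex fold, for any complex structure on $\Sigma$. Each of these connections is joined to that of a hyperbolic metric by a path of connections of negatively curved metrics.
\end{thm}
\begin{prf}
Fix a hyperbolic one-holed torus with geodesic boundary of length $1$, and two closed geodesics $\gamma_1,\gamma_2$ in its interior which meet once. Scale all its lengths by $\delta$. Glue it to a hyperbolic surface of Euler characteristic $\chi+1$ with one geodesic boundary component of length $\delta$.

Near the join the metric is $dt^2+f(t)^2ds^2$, with $f=\delta\cosh(t/\delta)$ for $t\le0$ and $f=\delta\cosh t$ for $t\ge0$. This function is $C^1$ with $f''\ge\delta$, so it can be smoothed in an arbitrarily small neighbourhood of $t=0$ keeping $f''>0$. The resulting metric $g$ has curvature $-f''/f<0$ there, and so is negatively curved everywhere.

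As $\delta\to0$ we have $\bar\ell_g(\gamma_j)=O(\delta)$, while the area tends to $2\pi(|\chi|-1)>0$. For small $\delta$ the inequality of Theorem \ref{collar} therefore fails for $g$, and for all nearby metrics. By Proposition \ref{inv}, it would also fail for any convex fold representing the connection of one of these metrics.

Finally, write such a metric as $e^{2u}g_0$ with $g_0$ hyperbolic. Negative curvature is the condition $1+\Delta_0u>0$, which then holds for $e^{2tu}g_0$ for all $t\in[0,1]$.
\end{prf}

\section{Deformations}
The metrics of Theorem \ref{missed} are far from constant curvature. We show now that the failure is already present at the standard model.

Let $g_0$ be the hyperbolic metric of the Riemann surface $\Sigma$, and let $\varphi_t$ be the geodesic flow on its unit tangent bundle $U$. We regard Finsler metrics and differentials as functions on $U$. Then $g_0$ is the function $1$, and a CR function is a sum $f=\sum f_m$ of holomorphic differentials of degree $m$.

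Biquard's theorem \cite[Th\'eor\`eme 2]{B1} says that the folds near the standard model form a manifold, modelled on a Folland--Stein space of arbitrarily high order whose elements are the CR functions with $m\ge2$. The tangent vector $f$ moves the boundary by the vector field $fw\,\partial/\partial w$, whose radial part is $\re f$. So, by Taylor's theorem, the corresponding Finsler metrics $F_f$ satisfy
\begin{equation}\label{biq}
\|F_f-1-\re f\|_{C^3}=O(\|f\|^2_{C^k})
\end{equation}
for some $k\ge3$. This is the only property of the family that we use.

\begin{thm}\label{local}
Let $u$ be a function on $\Sigma$ and $f=\sum_{m\ge2}f_m$ a CR function, both sufficiently small in $C^{4k+11}$. If $F_f$ represents the connection of $e^{2u}g_0$, then $u=0$ and $f=0$.
\end{thm}
\begin{prf}
Put $\epsilon=\|u\|_{C^k}+\|f\|_{C^k}$ and suppose that $\epsilon>0$. All implied constants depend only on $\Sigma$ and the family.

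We first note that if $\|F-1\|_{C^3}=O(\epsilon)$, then for every closed hyperbolic geodesic $\gamma$, of length $\ell_0(\gamma)$,
\begin{equation}\label{len}
\ell_F(\gamma)=\int_\gamma F+O(\epsilon^2)\,\ell_0(\gamma).
\end{equation}
To see this, lift the shortest $F$-geodesic in the class to the annular covering, and let $y$ be its signed distance from the core $\gamma$. The curve has hyperbolic geodesic curvature $O(\epsilon)$. At a maximum of $|y|$ that curvature is at least $\tanh|y|$, so $y=O(\epsilon)$. Then $y''=O(\epsilon)$, and hence $y'=O(\epsilon)$. The curve is thus a graph over $\gamma$, along which both the hyperbolic length element and $F-1$ differ from their values on $\gamma$ by $O(\epsilon^2)$. This proves (\ref{len}).

Take the form $\beta$ of Proposition \ref{inv} to be harmonic, and write $\beta=-\re f_1$ with $f_1$ a holomorphic one-form. Its periods are $O(\epsilon)\ell_0(\gamma)$, so $f_1=O(\epsilon)$ in any norm. Applying (\ref{len}) to $F_f$ and to $e^u$, and using (\ref{biq}), we find that
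$$p=\re(f_1+f)-u\qquad\mbox{satisfies}\qquad\int_\gamma p=O(\epsilon^2)\,\ell_0(\gamma).$$
By the specification property, an orbit segment of length $T\ge1$ is shadowed by a closed orbit of length $T+O(1)$, exponentially closely away from its ends. Hence
\begin{equation}\label{birk}
\int_0^Tp\circ\varphi_t\,dt=O(\epsilon+\epsilon^2T)
\end{equation}
uniformly on $U$. Integrating over $U$ and letting $T\to\infty$ shows that the mean $u_0$ of $u$ is $O(\epsilon^2)$. So (\ref{birk}) also holds for $p_0=p+u_0$, which has mean zero.

Write $u-u_0=\sum u_j$, where $u_j$ lies in the eigenspace of the Laplacian with eigenvalue $\lambda_j=s_j(1-s_j)>0$. Under $PSL(2,\R)$ the $u_j$ generate principal or complementary series representations, while the $f_m$ and $\bar f_m$ generate discrete series. These subspaces of $L^2(U)$ are mutually orthogonal. The standard formulas for their matrix coefficients give
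$$c(t):=\langle p_0\circ\varphi_t,p_0\rangle=\sum_j\|u_j\|^2P_{-s_j}(\cosh t)+\frac12\sum_{m\ge1}\|f_m\|^2\cosh^{-2m}(t/2),$$
where $P$ is the Legendre function. Since $\lambda_j\ge\lambda_1>0$, we have $c(t)=O(\epsilon^2e^{-\kappa|t|})$ for some $\kappa>0$. Taking $T=1/\epsilon$ in (\ref{birk}), we obtain
$$\int_\R c(t)\,dt=\frac1T\Big\|\int_0^Tp_0\circ\varphi_t\,dt\Big\|^2_{L^2}+O(\epsilon^2/T)=O(\epsilon^3).$$

Every term on the left is positive. Indeed $\int_\R\cosh^{-2m}(t/2)\,dt\ge2\sqrt{\pi/m}$, since $\cosh x\le e^{x^2/2}$. Also, by a classical formula,
$$\int_\R P_{-s}(\cosh t)\,dt=\frac{\Gamma(s/2)\,\Gamma((1-s)/2)}{\Gamma((1+s)/2)\,\Gamma(1-s/2)},$$
which is positive when $s(1-s)>0$ and asymptotic to $2/\sqrt{s(1-s)}$. Together with the bound on $u_0$, this gives
$$\|u\|_{H^{-1}}+\|f\|_{H^{-1}}=O(\epsilon^{3/2}).$$

Finally $H^{k+2}\subset C^k$, and $k+2=\frac34(-1)+\frac14(4k+11)$. Interpolation therefore yields
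$$\epsilon=O(\epsilon^{9/8})\,\big(\|u\|_{H^{4k+11}}+\|f\|_{H^{4k+11}}\big)^{1/4},$$
which is impossible when $u$ and $f$ are small.
\end{prf}

\begin{rmks}

\noindent 1. The proof shows where the dimension is lost. CR functions supply deformations in the discrete series of $L^2(U)$, whereas conformal changes of metric lie in the principal and complementary series. Thus the connections of Biquard's family do not fill any neighbourhood of the hyperbolic connection, in any topology for which the connection depends continuously on a smooth metric.

\noindent 2. We expect that the connection of a Riemannian metric is represented by a fold only if the curvature is constant. We have not proved this. It would follow from Katok's theorem \cite{Kat} if, at fixed area, the topological entropy of a fold never exceeded the hyperbolic value. For finite $n$ such an inequality is due to Potrie and Sambarino \cite{PS}. Theorems \ref{pinch} and \ref{collar} also leave open the case of folds with nonconvex fibres.

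\noindent 3. Our results do not decide whether the hypersymplectic extension exists globally. Nor do they exclude an abstract homeomorphism, unrelated to folded metrics, between the moduli space and a vector space. For the topology of the related spaces of Anosov flows, see Gu and Shi \cite{GS}.
\end{rmks}

\end{document}
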